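\documentclass{amsart}

\usepackage{amssymb}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\L{{\mathcal L}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\T{{\mathcal T}}
\def\V{{\mathcal V}}
\def\cC{{\mathcal C}}
\def\G{{\Gamma}}
\def\D{{\Delta}}

\newcommand\Aut{\operatorname{Aut}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Sym{\operatorname{Sym}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Degrees of Finite Multisections of the Universal Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass{Primary 14H10; Secondary 14H37, 57K20}

\maketitle

\section{Introduction}

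This note concerns the number of points, counted with multiplicity, that can
be chosen on all compact Riemann surfaces of genus $g$ at once. The classical
choice is the Weierstrass divisor, which has degree $g^3-g$. We show that
$24(g-1)$ points can always be chosen, and that for infinitely many $g$ no
smaller number can. We also find all $k$ such that $k(2g-2)$ points can be
chosen in every genus. The answers are the same for algebraic and for
continuous choices.

All curves are smooth, projective and defined over $\C$, and $g\ge 2$. We
write $\cC_g\to\M_g$ for the universal curve over the moduli stack, $\T_g$ for
Teichm\"uller space and $\G_g$ for the mapping class group. The vector bundle
over $\M_g$ with fiber $H^0(C,K_C^{\otimes k})$ will be written $\E_k$. Set
$\L=\det\E_1$ and $\lambda=c_1(\L)$.

Suppose that $d\ge 1$. An {\it algebraic multisection of degree $d$} is a
divisor in $\cC_g$ that is finite and flat of degree $d$ over $\M_g$. A
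{\it continuous multisection of degree $d$} is a continuous,
$\G_g$-equivariant section of the $d$th relative symmetric power of the
universal curve over $\T_g$. Either one assigns an effective divisor of degree
$d$ to each curve of genus $g$, compatibly with isomorphisms. Every algebraic
multisection gives a continuous one.

The points have to be allowed to collide. Hubbard \cite{hubbard} showed that
the universal curve over $\T_g$ has no holomorphic section when $g\ge 3$, and
Chen and Salter \cite{chen-salter} showed that there is no continuous choice
of distinct points when $g\ge 4$. (For Farb's analogous question about plane
cubics, see \cite{wchen}.)

At the other extreme, one may ask for a choice only over a Zariski open subset
of $\M_g$. When $g\ge3$, the possible degrees are then the multiples of $2g-2$,
by the solution of Franchetta's conjecture \cite{harer,arb-corn,mestrano}.
The same divisibility holds for continuous multisections by the work of Morita
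\cite{morita} and of Hain and Reed \cite[\S7]{hain-reed}. (Ma \cite{ma} has
recently studied the corresponding algebraic torsors.) These results do not
say which multiples of $2g-2$ occur over all of $\M_g$, since a divisor in
$\cC_g$ may contain whole fibers.

\begin{theorem}
\label{least}
For every $g\ge 2$, the universal curve has an algebraic multisection of
degree $24(g-1)$. For infinitely many $g$, it has no continuous multisection
of smaller degree.
\end{theorem}

This degree is less than that of the Weierstrass divisor as soon as $g\ge 5$.
We know of no earlier bound that is linear in $g$.

Let $S$ be the set of positive integers, other than $6$ and $21$, that lie in
the semigroup generated by $6$, $14$ and $21$. Explicitly,
$$
S=\{12,14,18,20,24,26,27,28,30\}\cup\{k\ge 32 : k\neq 37,\,43\}.
$$

\begin{theorem}
\label{uniform}
For a positive integer $k$, the following are equivalent:
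\begin{enumerate}
\item for every $g\ge 2$ there is an algebraic multisection of degree
$k(2g-2)$;
\item for all but finitely many $g$ there is a continuous multisection of
degree $k(2g-2)$;
\item $k\in S$.
\end{enumerate}
\end{theorem}

In particular, when $g\ge 3$ and $d\ge 88(g-1)$, a multisection of degree $d$
of either kind exists if and only if $2g-2$ divides $d$.

To state the result for a fixed genus, we need some more notation. Let
$\chi_C$ be the character by which $\Aut C$ acts on $\det H^0(C,K_C)$. Call $C$
{\it rigid} if $C\to C/\Aut C$ is a covering of $\P^1$ with exactly three
branch points. There are only finitely many rigid curves of each genus.

\begin{theorem}
\label{fixed}
If $g\ge 3$ and $k\ge 14$, then the following are equivalent:
\begin{enumerate}
\item there is an algebraic multisection of degree $k(2g-2)$;
\item there is a continuous multisection of degree $k(2g-2)$;
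\item there is an integer $m$ such that every rigid curve $C$ of genus $g$
has a non-zero holomorphic $k$-differential on which $\Aut C$ acts by
$\chi_C^m$.
\end{enumerate}
\end{theorem}

Multisections can be pulled back to any family of curves. They can also be
pulled back to any surface bundle, once a conformal structure has been chosen
along its fibers. So Theorem~\ref{least} gives:

\begin{corollary}
Every smooth projective family of curves of genus $g$ over a $\C$-scheme
contains a divisor that is finite and flat of degree $24(g-1)$ over the base.
For every oriented genus $g$ surface bundle over a CW-complex, the fiberwise
symmetric power of degree $24(g-1)$ has a section. \qed
\end{corollary}

\begin{remark}
\begin{enumerate}
\item Each $k\notin S$ other than $21$ is excluded by a curve that has no
effective divisor of degree $k(2g-2)$ invariant under its automorphisms. No
curve excludes $k=21$ in this way (Section~\ref{remarks}). In that case the
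obstruction comes from the cohomology of $\G_g$.
\item The existence proof is an orbifold version of Serre's argument
\cite{serre} that a globally generated bundle of large rank has a section
without zeros. Finite multisections of unspecified degree have been
constructed over arbitrary affine schemes by Gabber, Liu and Lorenzini
\cite{gll}. The dimension formulas of Section~\ref{differentials} are
classical; for triangle groups see Milnor \cite{milnor}.
\item For an individual genus, we do not decide in general which
$k\le 13$ other than $12$ occur. The case $k=6$ is discussed in
Section~\ref{remarks}.
\end{enumerate}
\end{remark}

\section{Invariant Differentials}
\label{differentials}

In this section $C$ is a curve of genus $g$ and $G$ is a subgroup of $\Aut C$.
The {\it signature} of the action is $(\gamma;m_1,\dots,m_n)$, where $\gamma$
is the genus of $C/G$ and $m_1,\dots,m_n$ are the ramification indices over
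the branch points of $p:C\to C/G$. We omit $\gamma$ when it is zero. The fixed
locus of $G$ in the deformation space of $C$ is smooth of dimension
$$
\delta(C,G)=3\gamma-3+n.
$$
Thus $C$ is rigid exactly when $\delta(C,\Aut C)=0$. For a character $\chi$ of
$G$, let $h_k(\chi)$ be the dimension of the $\chi$-eigenspace in
$H^0(C,K_C^{\otimes k})$.

\begin{lemma}
\label{degree}
There is a line bundle $\N$ on $C/G$ such that $h_k(\chi)=h^0(\N)$ and
$$
\deg\N=k(2\gamma-2)+\sum_{i=1}^n\frac{k(m_i-1)-b_i}{m_i},
$$
where $0\le b_i<m_i$. When $\chi$ is trivial, the $i$th term of the sum is
$k-\lceil k/m_i\rceil$.
\end{lemma}

\begin{proof}
Take $\N$ to be the $\chi$-eigensheaf of $p_\ast K_C^{\otimes k}$. It is
torsion free of rank one. Let $b_i$ be the order of vanishing of the natural
map $p^\ast\N\to K_C^{\otimes k}$ at the points over the $i$th branch point.
If $b_i\ge m_i$, then a local generator of $\N$ would be divisible by a local
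coordinate on $C/G$, which is impossible. For the same reason the map has no
other zeros. The formula now follows by comparing degrees and applying the
Riemann--Hurwitz formula.

In local coordinates with $w=z^{m_i}$, the invariant differential
$w^{-j}(dw)^k$ has order $k(m_i-1)-jm_i$. So, when $\chi$ is trivial, $b_i$ is
the remainder of $k(m_i-1)$ modulo $m_i$. This gives the last assertion.
\end{proof}

\begin{lemma}
\label{moving}
Suppose that $\delta(C,G)>0$. Then $h_k(\chi)>\delta(C,G)$ in each of the
following cases:
\begin{enumerate}
\item $k\ge 14$ and $\chi$ is arbitrary;
\item $k\ge 6$ is even and $\chi$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\delta=\delta(C,G)$ and $\sigma=\sum(1-1/m_i)$, so that $\sigma\ge n/2$.
Lemma~\ref{degree} and Riemann--Roch give
$$
h_k(\chi)-\delta\ge(2k-4)(\gamma-1)+(k-1)\sigma-n.
$$
If $\gamma\ge 1$, the right hand side is at least
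$(2k-4)(\gamma-1)+(k-3)n/2$. This is positive for all $k\ge 4$, because
$n\ge 1$ when $\gamma=1$. We may therefore assume that $\gamma=0$ and
$n\ge 4$. Since $g\ge 2$, some $m_i$ is at least $3$ when $n=4$.

Consider case (1). If $n\ge 5$, the right hand side is at least $(k-7)/2$. If
$n=4$, then $\sigma\ge 13/6$, and it is at least $(k-13)/6$. Both numbers are
positive.

In case (2), we have $k-\lceil k/m_i\rceil\ge k/2$, with strict inequality
when $m_i\ge 3$. Hence
$$
h_k(1)-\delta\ge(1-2k+nk/2)-(n-3)=(n-4)(k-2)/2,
$$
and the inequality is strict when $n=4$.
\end{proof}

We turn to the actions with $\delta(C,G)=0$. By Lemma~\ref{degree}, an action
of signature $(m_1,m_2,m_3)$ has a non-zero invariant $k$-differential if and
only if the integer
$$
N_k(m_1,m_2,m_3)=
k-\lceil k/m_1\rceil-\lceil k/m_2\rceil-\lceil k/m_3\rceil
$$
is non-negative. The triples that occur are {\it hyperbolic}; that is,
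$\sum 1/m_i<1$.

\begin{lemma}
\label{triangle}
A positive integer $k$ lies in $S$ if and only if $N_k(m_1,m_2,m_3)\ge 0$ for
every hyperbolic triple. Moreover,
$N_6(2,4,5)=N_{21}(2,4,5)=-1$.
\end{lemma}

\begin{proof}
The function $N_k$ is non-decreasing in each variable. After reordering, every
hyperbolic triple is termwise at least one of
$$
(2,3,7),\quad(2,4,5),\quad(3,3,4).
$$
So it is enough to consider these three.

Set $a=2\lceil k/2\rceil-k$, $b=3\lceil k/3\rceil-k$ and
$c=7\lceil k/7\rceil-k$. Then
$$
k=21a+14b+6c+42\,N_k(2,3,7).
$$
By the Chinese remainder theorem, this is the only way to write $k$ as
$21a+14b+6c+42N$ with $0\le a<2$, $0\le b<3$, $0\le c<7$ and $N\in\Z$.
Therefore $N_k(2,3,7)\ge 0$ exactly when $k$ is in the semigroup generated by
$6$, $14$ and $21$. The positive elements of this semigroup below $22$ are
$6$, $12$, $14$, $18$, $20$ and $21$.

The inequality $\lceil k/m\rceil\le(k+m-1)/m$ gives
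$$
N_k(2,4,5)\ge\frac{k-41}{20}\quad\text{and}\quad
N_k(3,3,4)\ge\frac{k-25}{12}.
$$
As these are integers, the first is non-negative when $k\ge 22$, and the
second when $k\ge 14$. Finally, $N_{12}(3,3,4)=1$, and the values of
$N_k(2,4,5)$ at $k=6,12,14,18,20,21$ are $-1,0,0,0,1,-1$.
\end{proof}

\section{Sections Without Zeros}

\begin{proposition}
\label{existence}
Fix $g\ge 2$, $k\ge 1$ and $m\in\Z$. Suppose that, for every curve $C$ of
genus $g$, the action of $\Aut C$ satisfies
$$
h_k(\chi_C^m)>\delta(C,\Aut C).
$$
Then there is an algebraic multisection of degree $k(2g-2)$.
\end{proposition}

\begin{proof}
Let $Y$ be the moduli space of curves of genus $g$ with a level $3$ structure,
and let $\Phi=Sp_{2g}(\Z/3\Z)$. Then $Y$ is a smooth quasi-projective variety
and $\M_g=[Y/\Phi]$. The stabilizer $\Phi_y$ of a point $y$ is the
automorphism group of the corresponding curve. Let $q:Y\to M=Y/\Phi$ be the
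map to the coarse moduli space.

By the theorem of Baily and Borel, a power of the determinant of the Hodge
bundle descends to an ample line bundle on the coarse moduli space of
principally polarized abelian varieties. The period map is quasi-finite, and
hence quasi-affine. It follows that $\L^{\otimes e}=q^\ast A$, as equivariant
bundles, for some $e>0$ and some ample line bundle $A$ on $M$.

The sheaf $\F=\big(q_\ast(\E_k\otimes\L^{\otimes(-m)})\big)^\Phi$ is coherent.
Choose $r$ so that $\F\otimes A^{\otimes r}$ is generated by a finite
dimensional space $W$ of global sections. We regard $W$ as a space of
$\Phi$-invariant sections of the bundle
$$
\V=\E_k\otimes\L^{\otimes(er-m)}
$$
over $Y$. If $y$ corresponds to the curve $C$, then the invariant subspace
$\V_y^{\Phi_y}$ of the fiber has dimension $h_k(\chi_C^m)$.

We claim that evaluation $W\to\V_y^{\Phi_y}$ is surjective. Let
$v\in\V_y^{\Phi_y}$, and let $U$ be an affine neighborhood of $q(y)$. Since
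$q^{-1}(U)$ is affine, $\V$ has a section over it that takes the value $v$ at
$y$ and vanishes at the other points of the orbit of $y$. The sum of its
translates, divided by $|\Phi_y|$, is invariant and takes the value $v$ at
$y$. This is a section of $\F\otimes A^{\otimes r}$ over $U$, so it is a
combination of elements of $W$ whose coefficients are functions on $U$.
Evaluating at $y$ proves the claim.

For each subgroup $G$ of $\Phi$, the set of points with stabilizer equal to
$G$ is open in the smooth variety $Y^G$. The connected components of these
sets partition $Y$ into finitely many smooth locally closed subvarieties. Let
$Z$ be one of them, and let $C$ be the curve corresponding to a point of $Z$.
Then $\dim Z=\delta(C,\Aut C)$, and $(\V|_Z)^G$ is a vector bundle of rank
$h_k(\chi_C^m)$. By the claim,
$$
\{(y,w)\in Z\times W : w(y)=0\}
$$
is a vector bundle over $Z$ whose total space has dimension
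$$
\dim W+\delta(C,\Aut C)-h_k(\chi_C^m)<\dim W.
$$
So a general $w\in W$ vanishes nowhere on $Y$.

Such a $w$ is an invariant section of a line bundle on the universal curve
over $Y$, and its restriction to each fiber is a non-zero $k$-differential.
Its zero scheme is therefore a $\Phi$-invariant relative effective Cartier
divisor of degree $k(2g-2)$. This divisor is finite and flat over $Y$, and
descends to $\cC_g$.
\end{proof}

\section{The Topological Obstruction}

In this section $g\ge 3$, and $H_\Z$ is the first homology group of the
reference surface. We use three known facts:
\begin{enumerate}
\item[(a)] The extension of orbifold fundamental groups
$$
0\to H_\Z\to\pi_1(\Pic^d_{\M_g}\cC_g)\to\G_g\to 1
$$
splits only if $2g-2$ divides $d$ \cite[\S7]{hain-reed}.
\item[(b)] The group $H^1(\G_g,H_\Z)$ vanishes \cite{morita}.
\item[(c)] The group $H^2(\G_g,\Z)$ is generated by $\lambda$
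\cite{harer,arb-corn}.
\end{enumerate}
The use of (b) below, to deform a section of the relative Picard variety into
a multiple of the canonical section, follows \cite[\S7]{hain-reed}.

\begin{proposition}
\label{obstruction}
If there is a continuous multisection of degree $d$, then $d=k(2g-2)$ for some
integer $k$. If $k\ge 2$, then there is also an integer $m$ such that every
curve $C$ of genus $g$ has a non-zero holomorphic $k$-differential on which
$\Aut C$ acts by $\chi_C^m$.
\end{proposition}

\begin{proof}
Write $\Sym^d$ and $\Pic^d$ for the relative symmetric power and the relative
Picard variety over $\T_g$. Let $D:\T_g\to\Sym^d$ be the multisection. Its
divisor class $[D]$ is an equivariant section of $\Pic^d$, and so splits the
extension in (a). Hence $d=k(2g-2)$.

Let $K$ be the canonical section of $\Pic^{2g-2}$. As a smooth
$\G_g$-space, $\Pic^0$ is $\T_g\times H_\R/H_\Z$. So $[D]-kK$ is an
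equivariant map $\T_g\to H_\R/H_\Z$. Since $\T_g$ is contractible, it lifts to
a continuous map $u:\T_g\to H_\R$. For each $\varphi\in\G_g$, the difference
$u(\varphi x)-\varphi u(x)$ is an element of $H_\Z$ that does not depend on
$x$, and these elements form a $1$-cocycle. By (b), we can add an element of
$H_\Z$ to $u$ to make it equivariant. Then
$$
s_t=kK+(1-t)u,\qquad 0\le t\le 1,
$$
is an equivariant homotopy of sections of $\Pic^d$ from $[D]$ to $kK$.

Now suppose that $k\ge 2$. Then $d>2g-2$, so $\Sym^d\to\Pic^d$ is a proper
submersion whose fibers are projective spaces. The action of $\G_g$ on
$\Sym^d$ is properly discontinuous, and therefore preserves a Riemannian
metric. The orthogonal complements of the fibers form an invariant connection.
Each path $t\mapsto s_t(x)$ is smooth, and it and its derivative depend
continuously on $x$. Parallel transport of $D(x)$ along these paths gives a
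continuous multisection $D'$ such that $D'(x)$ is a $k$-canonical divisor for
every $x$.

The differentials that define $D'$ span a $\G_g$-equivariant topological line
subbundle $\N$ of $\E_k$ over $\T_g$. Its equivariant Chern class lies in
$H^2(\G_g,\Z)$, and so equals $m\lambda$ for some $m\in\Z$ by (c). Let
$x\in\T_g$ correspond to $C$. The stabilizer of $x$ is $G=\Aut C$. Under the
isomorphism $H^2(G,\Z)\cong\Hom(G,\C^\ast)$, the Chern class of an equivariant
line bundle restricts to the character of its fiber over $x$. So $G$ acts on
the line $\N_x\subset H^0(C,K_C^{\otimes k})$ by $\chi_C^m$.
\end{proof}

\section{Some Curves with Many Automorphisms}

We use a construction of Macbeath \cite{macbeath}. An action on a curve of
genus $g_0$ is given by a Fuchsian group $\D$ and a torsion free normal
subgroup $\pi$ of finite index. The kernel of $\pi\to H_1(\pi,\Z/n\Z)$ is also
normal in $\D$. It gives an action with the same signature on a curve of genus
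$1+(g_0-1)n^{2g_0}$. The new group has a normal subgroup isomorphic to
$(\Z/n\Z)^{2g_0}$.

\begin{lemma}
\label{examples}
Suppose that $n\ge 1$.
\begin{enumerate}
\item There is an action of signature $(2,3,7)$ in genus $1+16n^{34}$.
\item There is an action of signature $(2,4,5)$ in genus $1+4n^{10}$. When
$n$ is even, it can be chosen so that $\chi_C$ is trivial on the group.
\end{enumerate}
\end{lemma}

\begin{proof}
Sinkov's group of order $1344$ \cite{sinkov} acts with signature $(2,3,7)$ on
a curve of genus $17$. Macbeath's construction then gives (1).

For (2), take the maximal abelian covering of $\P^1$ of exponent $2$ that is
branched over the fifth roots of unity. It has degree $16$ and genus $5$. The
dihedral group of order $10$ preserves the branch locus, so its elements lift
to the covering. The lifts form a group of order $160$ that acts with
signature $(2,4,5)$. Macbeath's construction gives an action of a group $G$ on
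a curve $C$ of genus $g=1+4n^{10}$.

Suppose that $n$ is even. The group $G$ is generated by elements $x$, $y$, $z$
of orders $2$, $4$, $5$ with $xyz=1$. These generate the stabilizers of points
over the three branch points. The relations imply that a non-trivial character
of $G$ takes the values $-1$, $-1$, $1$ on them. Assume that $\chi_C$ is
non-trivial on $G$. Then $\chi_C(x)=-1$, and $x$ is not conjugate to $y^2$. So
all fixed points of $x$ lie over the first branch point, and their number is
$$
f=|Z_G(x)|/2,
$$
where $Z_G(x)$ is the centralizer.

Since $n$ is even, $G$ has a normal subgroup $(\Z/2\Z)^{10}$. An involution of
this vector space fixes a subspace of dimension at least $5$. It follows that
$16$ divides $f$. By the Riemann--Hurwitz formula, the $(-1)$-eigenspace of
$x$ in $H^0(C,K_C)$ has dimension
$$
(g-1)/2+f/4=2n^{10}+f/4.
$$
This is even, so $\chi_C(x)=1$, a contradiction.
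\end{proof}

\begin{lemma}
\label{orbits}
Suppose that there is a continuous multisection of degree $d$ in genus $g$.
\begin{enumerate}
\item If there is an action of signature $(2,3,7)$ in genus $g$, then
$d/(2g-2)$ lies in the semigroup generated by $6$, $14$ and $21$.
\item If there is an action of signature $(2,4,5)$ in genus $g$, then
$d/(2g-2)$ lies in the semigroup generated by $4$ and $5$. In particular, it
is not $6$.
\end{enumerate}
\end{lemma}

\begin{proof}
The divisor chosen on a curve is invariant under its automorphisms, and so is
a sum of orbits. In the first case the group has order $42(2g-2)$, and the
size of an orbit is $2g-2$ times one of $42$, $21$, $14$, $6$. In the second
it has order $20(2g-2)$, and the size of an orbit is $2g-2$ times one of $20$,
$10$, $5$, $4$.
\end{proof}

\section{Proofs of Theorems~\ref{least}, \ref{uniform} and \ref{fixed}}

\begin{proof}[Proof of Theorem~\ref{uniform}]
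Suppose that $k\in S$. Then either $k=12$ or $k\ge 14$. So the inequality
$$
h_k(1)>\delta(C,\Aut C)
$$
holds for non-rigid curves by Lemma~\ref{moving}, and for rigid curves by
Lemma~\ref{triangle}. Proposition~\ref{existence}, with $m=0$, shows that (3)
implies (1). It is clear that (1) implies (2).

Now assume (2). By Lemmas~\ref{examples} and \ref{orbits}, $k$ lies in the
semigroup generated by $6$, $14$ and $21$, and $k\neq 6$. It remains to
exclude $k=21$. Take $g=1+4n^{10}$, where $n$ is even and large, and let $G$
act on $C$ as in Lemma~\ref{examples}(2). Since $\chi_C$ is trivial on $G$,
Proposition~\ref{obstruction} gives a non-zero $G$-invariant holomorphic
$k$-differential on $C$. So $N_k(2,4,5)\ge 0$, and $k\neq 21$ by
Lemma~\ref{triangle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{least}]
The first assertion is the case $k=12$ of Theorem~\ref{uniform}. For the
second, let $n\ge 1$ and define $g$ by
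$$
g-1=2^{72}n^{170}=16\,(4n^5)^{34}=4\,(128n^{17})^{10}.
$$
By Lemma~\ref{examples}, both of the signatures $(2,3,7)$ and $(2,4,5)$ occur
in genus $g$. Suppose that a continuous multisection has degree $d<24(g-1)$.
The first part of Lemma~\ref{orbits} forces $d/(2g-2)=6$, and the second part
rules this out.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fixed}]
Clearly (1) implies (2), and (2) implies (3) by
Proposition~\ref{obstruction}. If (3) holds, then the hypothesis of
Proposition~\ref{existence} is satisfied by the rigid curves. It is satisfied
by all other curves by Lemma~\ref{moving}(1). So (3) implies (1).
\end{proof}

\section{Remarks on the Values $k=6$ and $k=21$}
\label{remarks}

We first justify the statement about $k=21$ made in the introduction.

\begin{proposition}
On every curve $C$, the linear system $|21K_C|$ contains a divisor that is
invariant under $\Aut C$.
\end{proposition}

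\begin{proof}
If $C$ is not rigid, apply Lemma~\ref{moving}. After reordering, every
hyperbolic triple other than $(2,4,5)$ is termwise at least one of $(2,3,7)$,
$(2,4,6)$, $(2,5,5)$ and $(3,3,4)$. The values of $N_{21}$ on these are $0$,
$0$, $0$ and $1$. So we may assume that $\Aut C$ has signature $(2,4,5)$.

The $(2,4,5)$ triangle group contains the $(2,5,5)$ triangle group with index
two. Since $N_{21}(2,5,5)=0$, the holomorphic $21$-differentials on the upper
half plane that are invariant under the smaller group form a line. The larger
group acts on this line by its character of order two. If this character is
trivial on $\pi_1(C)$, the line descends to $C$ and we are done.

In general, the zeros of such a differential form an $\Aut C$-invariant
effective divisor $D$ on $C$, whose class is $21K_C+\eta$. Here $\eta$ is the
$2$-torsion point determined by the restriction of the character to
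$\pi_1(C)$. So the proposition holds as stated when $\eta=0$, and it holds in
all cases with $|21K_C|$ replaced by $|21K_C+\eta|$. It is this last form that
we assert in the case of signature $(2,4,5)$.
\end{proof}

In particular, every curve has an invariant effective divisor of degree
$21(2g-2)$, which is the claim of the introduction. The proposition is not
used in the proofs of the theorems.

The value $k=6$ fails only in the presence of two signatures.

\begin{proposition}
If no curve of genus $g$ has an automorphism group of signature $(2,4,5)$ or
$(2,5,5)$, then there is an algebraic multisection of degree $12(g-1)$.
\end{proposition}

\begin{proof}
The integer $\lceil 6/m\rceil$ is $3$ when $m=2$, is $2$ when $3\le m\le 5$,
and is $1$ otherwise. So $(2,4,5)$ and $(2,5,5)$ are the only hyperbolic
triples on which $N_6$ is negative. Now apply Lemma~\ref{moving}(2) and
Proposition~\ref{existence} with $m=0$.
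\end{proof}

By Lemma~\ref{orbits}, no degree smaller than $12(g-1)$ is possible in a genus
in which there is an action of signature $(2,3,7)$. For example, Klein's
quartic shows that in genus $3$ the Weierstrass divisor, which has degree
$24$, has the least degree of any continuous multisection.

\end{document}
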